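\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\C}{\mathbb C}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{All first integrals of the non-abelian flow on an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All polynomial and rational first integrals of the Sokolov--Wolf matrix system are found, for every matrix size and all values of the parameters. Its trace integrals and its symmetries on the free algebra are determined in all degrees. The description of the first integrals is extended to every plane cubic of genus one.
\end{abstract}

\noindent{\it Keywords}: non-abelian ODE systems, first integrals, Lax pairs, elliptic curves.

\bigskip

We study the system
\begin{equation}\label{sys}
u_t=v^2+cu+a,\qquad v_t=u^2-cv+b
\end{equation}
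for complex $m\times m$ matrices $u,v$ and scalars $a,b,c$. It has the form $\Psi_t=\{H,\Psi\}$ with
$$
H=\tr\Big(\frac{u^3-v^3}{3}-cuv+bu-av\Big),\qquad
\{\Phi,\Psi\}=\tr(\partial_u\Phi\,\partial_v\Psi-\partial_v\Phi\,\partial_u\Psi),
$$
where $d\Phi=\tr(du\,\partial_u\Phi+dv\,\partial_v\Phi)$. The matrix $J=uv-vu$ is conserved.

The homogeneous case $a=b=c=0$ goes back to Mikhailov and Sokolov \cite{MS}. Sokolov and Wolf \cite{SW1,SW2} found a Lax pair for (\ref{sys}). They asserted that this pair and the powers of $J$ account for all trace first integrals, and checked it up to degree 9. They also reported an observation of Suris that these integrals and the entries of $J$ form a complete set for $m=2,3$.

System (\ref{sys}) is an autonomous limit of the matrix Painlev\'e IV system \cite{Kaw,BCR}. Lax pairs and spectral curves for limits of this kind are studied in \cite{GR,Nak}, and the general theory of integrable polynomial Lax matrices is in \cite{AHH,Bea}. These works construct integrals. Our main result is that there are no others.

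In Section 1 we extract from the Lax matrix explicit trace integrals $F_{ij}$, which have degree $3i+2j$ for $j\ne1$. Put $N=m(3m-1)/2$.

\medskip
{\bf Theorem 1.} {\it Let $m\ge1$ and $a,b,c\in\C$ be arbitrary. The entries of $J$, with one diagonal entry omitted, and the integrals
\begin{equation}\label{range}
F_{ij},\qquad i\ge1,\quad j\ge0,\quad j\ne1,\quad i+j\le m,
\end{equation}
are $N$ algebraically independent polynomials. Every polynomial first integral of (\ref{sys}) is a polynomial in them, and every rational first integral is a rational function of them.}
\medskip

Theorem 1 is proved in Sections 2 and 3 and implies complete integrability for every $m$. In Section 4 we deduce the assertion of Sokolov and Wolf in all degrees and find all symmetries on the free algebra. Section 5 treats the other cubic curves.

\section{Lax representation}

Let $\ve^2+\ve+1=0$ and $\theta=\ve-\ve^2$. Take symbols $W$ and $T$ that commute with all $m\times m$ matrices and satisfy $W^3=1$, $TW=\ve WT$. For a finite sum $X=\sum x_{rs}W^rT^s$ with $r\in\mathbb Z_3$, $s\in\mathbb Z$ and matrix coefficients, put $\langle X\rangle=\tr x_{00}$. Then $\langle XY\rangle=\langle YX\rangle$, and $T^3$ is central. Define
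$$
f_n=\ve^nuW-\ve^{-n}vW^{-1}-c,\qquad \kappa_n=-\ve^{n+1}aW-\ve^{-n-1}bW^{-1},
$$
so that $Tf_n=f_{n+1}T$ and $T\kappa_n=\kappa_{n+1}T$. Let
$$
L=T^2+f_0T+\kappa_0,\qquad A=T-f_1 .
$$
Then
\begin{align*}
[A,L]&=(f_0f_2-f_1f_0+\kappa_1-\kappa_0)\,T\\
&=\theta\big((v^2+cu+a)W-(u^2-cv+b)W^{-1}\big)T,
\end{align*}
so (\ref{sys}) is equivalent to $\theta L_t=[A,L]$. This is the Lax pair of the dressing chain of period three \cite{VS}; see \cite{BRRS} for a non-commutative version. In the realization
$$
T=\frac{\lambda}{\ve^2-1}\begin{pmatrix}1&0&0\\0&\ve^2&0\\0&0&\ve\end{pmatrix},\qquad
W=\frac1{\ve^2-1}\begin{pmatrix}0&3\ve^2&0\\0&0&1-\ve^2\\1&0&0\end{pmatrix}
$$
the matrix $(\ve^2-1)^2L$ is exactly the Lax matrix $\bar L$ of \cite{SW1}. Up to non-zero factors, the integrals $\langle T^{3r}L^k\rangle$ are the coefficients of $\tr\bar L^k$ in $\lambda$. We use the following linear combinations of them:
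\begin{equation}\label{F}
F_{ij}=\theta^{-j}\big\langle (T^{-3}L)^jM^{i+j}\big\rangle,\qquad M=T^{-3}L^3-T^3,\qquad i,j\ge0 .
\end{equation}

Give $T,u,v,c$ weight 1 and $a,b$ weight 2. Then $F_{ij}$ has weight $3i+2j$. Hence its degree in $u,v$ is at most $3i+2j$, and its part of that degree is its value at $a=b=c=0$. In the homogeneous case $f_0+f_1+f_2=0$ and $[f_2,f_0]=\theta J$. Expanding $L^3$, we then find
\begin{equation}\label{M}
M=\theta JT+f_0f_1f_2 ,
\end{equation}
and $f_0f_1f_2=u^3-v^3$ whenever $u$ and $v$ commute.

\medskip
{\bf Proposition 1.} {\it The integrals $F_{ij}$ are in involution.}

\smallskip
{\it Proof.} We use the Adler--Kostant--Symes argument. For $\Phi=\langle T^{3r}L^k\rangle$ we have $d\Phi=\langle dL\,X\rangle$ with $[X,L]=0$. If $T^{-1}(\xi_0+\xi_1W+\xi_2W^2)$ is the part of $X$ of degree $-1$ in $T$, then $\partial_u\Phi=\xi_2$ and $\partial_v\Phi=-\xi_1$. Let $\Psi,Y,\eta_r$ be a second set of such data. Split $X=X_++X_-$ into non-negative and negative powers of $T$, and likewise $Y$. Then
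$$
\langle L[X_-,Y_-]\rangle=\theta\tr(\xi_1\eta_2-\xi_2\eta_1)=\theta\{\Phi,\Psi\}.
$$
Since $X$ and $Y$ commute with $L$, the left side equals $\langle L[X_+,Y_+]\rangle$. Only the terms free of $T$ contribute to this expression. It vanishes because $\kappa_0$ commutes with all such terms. $\square$

\section{The number of independent integrals}

{\bf Proposition 2.} {\it System (\ref{sys}) has at most $N$ algebraically independent rational first integrals.}
\medskip

We degenerate the system three times: to its homogeneous part, then to Manakov flows \cite{Man}, and then to Gelfand--Tsetlin flows. The last limit is that of Vinberg \cite{Vin}. Each degeneration uses a lemma of Ziglin \cite{Zig}, whose proof we recall.

Assign integer weights to a set of variables. A non-zero rational function $\Phi$ expands into homogeneous rational functions of increasing weight. Its lowest term is denoted by $\Phi^\circ$, and the weight of this term by $\ord\Phi$.

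\medskip
{\bf Lemma 1.} {\it If an algebra of rational functions contains $n$ algebraically independent elements, then it contains $n$ elements whose lowest terms are algebraically independent.}

\smallskip
{\it Proof.} Give the differential of each variable the weight of that variable. Choose independent $\Phi_1,\dots,\Phi_n$ minimizing the non-negative integer
$$
\ord(d\Phi_1\wedge\dots\wedge d\Phi_n)-\sum\ord\Phi_k .
$$
Suppose that their lowest terms are dependent. Take a weighted homogeneous relation $Q(\Phi^\circ)=0$ of least degree, and let $w$ be its weight. By minimality, $(\partial_kQ)(\Phi^\circ)\ne0$ for some $k$. Replace $\Phi_k$ by $Q(\Phi)$. The wedge product is multiplied by $(\partial_kQ)(\Phi)$, which has order $w-\ord\Phi_k$, while $\ord Q(\Phi)>w$. So the integer decreases, a contradiction. $\square$

\medskip
{\bf First step.} The term of highest degree in an integral of (\ref{sys}) is an integral of the homogeneous system. By Lemma 1, with weight $-1$ on all entries of $u,v$, it suffices to treat $a=b=c=0$.

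\medskip
{\bf Second step.} We diagonalize $u$, as in the Calogero reduction \cite{BCR}:
$$
u=gqg^{-1},\qquad v=gVg^{-1},\qquad V_{kk}=p_k,\qquad V_{kl}=\frac{K_{kl}}{q_k-q_l}\quad(k\ne l).
$$
Here $q={\rm diag}(q_1,\dots,q_m)$, $g\in GL_m$, and the matrix $K$ has zero diagonal. Then $J=gKg^{-1}$. Write $X[B]$ for the vector field $g_t=gB$, $K_t=[K,B]$. Functions of $u,v$ are {\it torus invariant}, meaning that they are annihilated by $X[B]$ for all diagonal $B$. They are also invariant under simultaneous permutations of the indices.

Choosing $B=g^{-1}g_t$ with zero diagonal, we rewrite the system as
$$
g_t=gB,\qquad K_t=[K,B],\qquad (q_k)_t=(V^2)_{kk},\qquad (p_k)_t=q_k^2-[B,V]_{kk},
$$
where $B_{kl}=-(V^2)_{kl}/(q_k-q_l)$. Give the entries of $K$ weight 1 and all other variables weight 0. This vector field becomes $D_0+D_1+\cdots$, where $D_n$ raises the weight by $n$ and
$$
D_0=\sum_k\Big(p_k^2\frac{\partial}{\partial q_k}+q_k^2\frac{\partial}{\partial p_k}\Big),\qquad
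D_1=-\sum_{k<l}\frac{p_k+p_l}{(q_k-q_l)^2}\,X_{kl}.
$$
Here $X_{kl}=X_{lk}=X[K_{kl}E_{kl}+K_{lk}E_{lk}]$, and the $E_{kl}$ are the matrix units. Put
$$
h_k=q_k^3-p_k^3,\qquad h={\rm diag}(h_1,\dots,h_m),\qquad \wp_k=q_kp_k .
$$
Direct differentiation gives the identity on which the proof rests:
\begin{equation}\label{key}
(h_k-h_l)\,\frac{p_k+p_l}{(q_k-q_l)^2}=D_0\Big(\frac{p_k^2+p_kp_l+p_l^2}{q_k-q_l}\Big)-(\wp_k-\wp_l).
\end{equation}

{\bf Lemma 2.} {\it Let $\psi$ be a rational function of $q,p,g,K$.

(i) If $D_0\psi=0$, then $\psi\in\C(h,g,K)$.

(ii) If $D_0\psi=\sum\alpha_k\wp_k$ with $\alpha_k\in\C(h,g,K)$, then all $\alpha_k$ vanish.}

\smallskip
{\it Proof.} Fix $h,g,K$ outside a set of measure zero. The curve $q_k^3-p_k^3=h_k$ is uniformized by $t_k=\int dq_k/p_k^2$. Its period lattice is $h_k^{-1/3}\Lambda$ for a fixed lattice $\Lambda$. On the product of the $m$ curves, $D_0=\sum\partial/\partial t_k$.

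For almost all $h$, the $2m$ real coordinates of the numbers $h_k^{1/3}$ in a basis of $\Lambda$ are linearly independent over $\mathbb Q$. By Kronecker's theorem, the trajectories of $D_0$ are then dense. So a meromorphic function on the product that is annihilated by $D_0$ is constant. This proves (i).

Since $(D_0\wp_k)^2=4\wp_k^3+h_k^2$, the function $\wp_k$ is a translate of a Weierstrass function. Thus $\wp_k=-\zeta_k'(t_k)$, where all poles of $\zeta_k$ are simple with residue 1. Under the assumption of (ii), the function $\chi=\psi+\sum\alpha_k\zeta_k$ on $\C^m$ satisfies $D_0\chi=0$. Its partial derivatives are periodic and annihilated by $D_0$, hence constant. Therefore $\psi$, as a function of $t_k$, is an elliptic function with residue $-\alpha_k$ at each pole of $\zeta_k$ and with no other poles. The residues sum to zero, so $\alpha_k=0$. $\square$

\medskip
Let $\Phi=\Phi_r+\Phi_{r+1}+\cdots$ be the expansion in $K$ of a rational integral, with $\Phi_r\neq0$. Then $D_0\Phi_r=0$ and $D_1\Phi_r=-D_0\Phi_{r+1}$. By Lemma 2(i), $\Phi_r$ and all $X_{kl}\Phi_r$ belong to $\C(h,g,K)$. By (\ref{key}), the function $\sum_k\wp_kY_k\Phi_r$ lies in the image of $D_0$, where
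$$
Y_k=\sum_{l\ne k}\frac{X_{kl}}{h_k-h_l}
$$
are the Manakov flows. Lemma 2(ii) gives $Y_k\Phi_r=0$. Thus $\Phi_r$ lies in the field
$$
\mathcal S=\{\varphi\in\C(h,g,K):\ \varphi\text{ is torus invariant and }Y_1\varphi=\dots=Y_m\varphi=0\}.
$$
By Lemma 1, it remains to show that
\begin{equation}\label{S}
{\rm trdeg}\,\mathcal S\le N .
\end{equation}

{\bf Third step.} Let $K^{(n)}$ be the upper left $n\times n$ corner of $K$, completed by zeros, and let $I_n=E_{11}+\dots+E_{nn}$. We have
$$
\sum_{k\le n}h_kY_k=X[K^{(n)}]+\sum_{k\le n<l}\frac{h_k}{h_k-h_l}\,X_{kl}.
$$
Now give $h_k$ weight $-k$, and give $g,K$ weight 0. The last sum has positive order. Hence the lowest term $\varphi$ of any element of $\mathcal S$ is annihilated by all $X[K^{(n)}]$ and $X[I_n]$.

The flows of these two fields preserve $K^{(n)}$. They act by $(g,K)\mapsto(gs,s^{-1}Ks)$, where $s\in\exp(\C K^{(n)}+\C I_n)$. Every spectrum with zero sum is that of a companion matrix with zero diagonal. So, for almost all $K$, the $n$ eigenvalues of the corner satisfy no integer linear relation other than the vanishing of their sum. The matrices $s$ then form a Zariski dense subgroup of the torus that centralizes the corner in $GL_n$. Since $\varphi$ is rational, it is annihilated by all $X[B]$ with
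$$
B=I_n,\ K^{(n)},\ \dots,\ (K^{(n)})^{n-1},\qquad n=1,\dots,m .
$$
These $m(m+1)/2$ matrices are linearly independent at $K=e$, where $e=\sum E_{k,k+1}$. So the corresponding vector fields are independent at a generic point. The space of triples $(h,g,K)$ has dimension $2m^2$. Hence at most $2m^2-m(m+1)/2=N$ of the functions $\varphi$ are independent. Lemma 1 gives (\ref{S}), and Proposition 2 is proved. $\square$

\section{Polynomial first integrals}

Let $P_{ij}$ be the coefficient of $z^j$ in $\tr(h+zK)^{i+j}$. In particular, $P_{i0}=\sum h_k^i$, $P_{i1}=0$ and $P_{0j}=\tr J^j$. In the homogeneous case,
\begin{equation}\label{lead}
F_{ij}=P_{ij}+O(K^{j+1}).
\end{equation}
Indeed, (\ref{M}) gives $g^{-1}Mg=\theta KT+h+O(K)$, where the last term is free of $T$. Also $(T^{-3}L)^j$ is $T^{-j}$ plus lower powers of $T$. Hence only products with at least $j$ factors $\theta KT$ contribute to (\ref{F}), and those with exactly $j$ such factors give (\ref{lead}).

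The $P_{ij}$ are Manakov's integrals. The next lemma, together with (\ref{S}), is an analogue of theorems of Tarasov \cite{Tar} and Rybnikov \cite{Ryb} on argument shift algebras. In our setting $h$ and $g$ are variables as well.

\medskip
{\bf Lemma 3.} {\it The $m^2-1$ entries of $J=gKg^{-1}$ and the $P_{ij}$ with indices (\ref{range}) are algebraically independent. Let $\varphi$ be a polynomial in $h,K,g,g^{-1}$ that is invariant under permutations of the indices and algebraically dependent on these $N$ functions. Then $\varphi$ is a polynomial in them.}

\smallskip
{\it Proof.} Let $U$ be the set of $h$ such that $h_k\ne h_l$ whenever $|k-l|\ge2$. Consider the slice $\Sigma$ defined by $h\in U$ and $K=e+y$, where $y$ is strictly lower triangular and $g$ is arbitrary.

Give $y_{kl}$ weight $k-l+1$. On $\Sigma$ the polynomial $P_{ij}$ has weight $j$. For $j\ge2$ it equals
$$
(i+j)\sum_{l=1}^{m-j+1}\sigma_i(h_l,\dots,h_{l+j-1})\,y_{l+j-1,\,l}
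$$
plus a polynomial in the variables of smaller weight. Here $\sigma_i$ is the complete symmetric polynomial of degree $i$. Let $\Delta_j$ be the determinant of the matrix $\sigma_i(h_l,\dots,h_{l+j-1})$, where $0\le i\le m-j$ and $1\le l\le m-j+1$. Subtract adjacent columns, using
$$
\sigma_i(h_{l+1},\dots,h_{l+j})-\sigma_i(h_l,\dots,h_{l+j-1})=(h_{l+j}-h_l)\,\sigma_{i-1}(h_l,\dots,h_{l+j}).
$$
This gives $\Delta_j=\Delta_{j+1}\prod_l(h_{l+j}-h_l)$, with $\Delta_m=1$. So $\Delta_j\ne0$ on $U$ for $j\ge2$. Consequently the $P_{ij}$ with $i\ge0$, $j\ge2$, $i+j\le m$ can replace $y$ as global coordinates on $\Sigma$.

The last basis vector is cyclic for $e+y$. Thus $e+y=sCs^{-1}$, where $s$ is unipotent and polynomial in $y$, and $C$ is the traceless companion matrix determined by $P_{02},\dots,P_{0m}$. The map $(gs,C)\mapsto J=(gs)C(gs)^{-1}$ is a submersion onto the set $\mathcal O$ of traceless matrices that have a cyclic vector. Its fibres are cosets of centralizers in $GL_m$, hence connected. A choice of cyclic vector gives local regular sections. Therefore the map
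$$
\rho=\big(h,\ J,\ (P_{ij})_{i\ge1,\ j\ge2,\ i+j\le m}\big),
$$
restricted to $\Sigma$, is a submersion with connected fibres and local regular sections onto the open set $U\times\mathcal O\times\C^{(m-1)(m-2)/2}$ of $\C^N$. The $h_k$ are algebraic over $P_{10},\dots,P_{m0}$, so the independence follows.

The differential of $\varphi$ is a linear combination of those of the components of $\rho$ wherever the latter are independent. In particular, near each point of $\Sigma$ the function $\varphi$ depends only on $\rho$. It follows that $\varphi=\psi\circ\rho$ on $\Sigma$ for a regular function $\psi$ on the image. The same equality then holds near $\Sigma$, and hence identically.

The complement of $\mathcal O$ in the traceless matrices has codimension greater than one. So $\psi$ is a polynomial in $J$ and the $P_{ij}$, $j\ge2$, with coefficients regular on $U$. These coefficients are symmetric in $h$ because $\varphi$ is invariant. Their poles can lie only on hyperplanes $h_k=h_l$, and they have no pole on $h_1=h_2$. By symmetry they have no poles at all. Hence they are polynomials in $P_{10},\dots,P_{m0}$. $\square$

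\medskip
{\it Proof of Theorem 1.} First let $a=b=c=0$. The independence follows from (\ref{lead}) and Lemma 3.

Let $\Phi$ be a homogeneous polynomial integral of degree $d$, and let $\Phi_r\in\mathcal S$ be its lowest term in $K$. It is a polynomial in $K,g,g^{-1}$ and is regular wherever the $q_k$ are distinct. Every value of $h$ is attained at such a point, so $\Phi_r$ is also a polynomial in $h$. Since $h$ has degree 3 and $K$ has degree 2 under the scaling of $u,v$, we have $2r\le d$.

The $N$ functions of Lemma 3 are lowest terms of integrals, so they lie in $\mathcal S$. By (\ref{S}), $\Phi_r$ depends algebraically on them. Hence $\Phi_r=Q(J,P_{ij})$ for a polynomial $Q$. By independence, each monomial of $Q$ has degree $r$ in $K$ and degree $d$ under scaling. Thus $\Phi-Q(J,F_{ij})$ is a homogeneous integral of degree $d$ whose order in $K$ exceeds $r$. After finitely many such steps we reach zero.

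For arbitrary $a,b,c$, the highest parts of the generators are the homogeneous generators. This gives their independence. The highest part of a polynomial integral is a polynomial in the homogeneous generators. Subtracting the same polynomial in the full generators lowers the degree, and we conclude by induction.

Finally, let $\Phi$ be a rational integral. By Proposition 2 it is algebraic over the ring $R$ of polynomial integrals. So $G\Phi$ is integral over $R$ for some non-zero $G\in R$. A rational function integral over a polynomial ring is a polynomial. Hence $G\Phi\in R$. $\square$

\medskip
{\bf Corollary.} {\it For all $m,a,b,c$, system (\ref{sys}) is completely integrable, both in the non-commutative sense and in the sense of Liouville, with polynomial integrals.}

\smallskip
{\it Proof.} The entries of $J$ generate simultaneous conjugation and have Lie--Poisson brackets. By Proposition 1, the integrals (\ref{range}) and $\tr J^2,\dots,\tr J^m$ therefore commute with all $N$ generators. Their number is $m(m+1)/2=2m^2-N$, which is the condition of non-commutative integrability. The Gelfand--Tsetlin functions $\tr(J^{(n)})^j$, $1\le j\le n\le m$, are independent and in involution on $gl_m$ \cite{KW}. Omitting $\tr J$ and adding (\ref{range}), we obtain $m^2$ independent integrals in involution. $\square$

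\section{Trace first integrals and symmetries}

System (\ref{sys}) defines a derivation $D$ of the free algebra $\mathcal A=\C\langle u,v\rangle$. A {\it trace first integral} is an element of $\mathcal A/[\mathcal A,\mathcal A]$ annihilated by $D$. A {\it symmetry} is a derivation of $\mathcal A$ that commutes with $D$. Formula (\ref{F}) defines $F_{ij}$ as an element of $\mathcal A/[\mathcal A,\mathcal A]$, independently of $m$.

\medskip
{\bf Theorem 2.} {\it The following hold for all $a,b,c$.

(i) The $F_{ij}$ with $i,j\ge0$, $j\ne1$, form a basis of the trace first integrals. The numbers $n_d$ of basis elements of degree $d$ satisfy
$$
\sum_{d\ge0} n_dx^d=\frac{1-x^2+x^4}{(1-x^2)(1-x^3)} .
$$

(ii) The kernel of $D$ in $\mathcal A$ is $\C[J]$.

(iii) The Hamiltonian flows of the non-constant basis elements form a basis of the symmetries. In particular, all symmetries commute.}

\smallskip
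{\it Proof.} By induction on the degree, as in Theorem 1, it suffices to consider $a=b=c=0$ and homogeneous elements of some degree $d$. We take $m>d$ and use the Razmyslov--Procesi theorem \cite{Raz,Pro}: traces of distinct non-empty cyclic words in generic $m\times m$ matrices satisfy no polynomial relation of total degree at most $m$.

(i) A trace integral is invariant under conjugation. By Theorem 1 it is a polynomial in the $\tr J^j$, $j\ge2$, and the $F_{ij}$, $i\ge1$, $j\ne1$. Comparing the terms that contain a single trace, we see that for $d>0$ it is a linear combination of them. So the space of trace integrals of degree $d$ has dimension at most the number of solutions of $3i+2j=d$ with $j\ne1$. The corresponding $F_{ij}$, including the one with $i=0$, are linearly independent. Indeed, by (\ref{lead}) and Lemma 3 they have distinct orders $j$ in $K$.

(ii) If $G\in\mathcal A$ and $DG=0$, the entries of $G(u,v)$ are polynomial integrals. Expand $G(u,v)$ in monomials in the $F_{ij}$. The coefficients are matrix polynomial functions of $J$, equivariant under conjugation. Hence they are combinations of powers of $J$ whose coefficients are polynomials in the $\tr J^j$. Multiply by a third generic matrix, take the trace, and compare the terms with a single trace. This gives $G\in\C[J]$.

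(iii) Let $\delta$ be a symmetry with $\delta u$ and $\delta v$ of degree $d$. For $d\le1$, substitution into $D\delta u=\delta(v^2)$ and $D\delta v=\delta(u^2)$ gives $\delta=0$. Let $d\ge2$. Since $D\delta J=0$, part (ii) shows that $\delta J$ is a multiple of $J^n$ with $n\ge2$, or is zero. But $\delta J$ is a sum of commutators, whereas $\tr J^n\ne0$. Hence $\delta J=0$.

We now use a standard argument of non-commutative symplectic geometry \cite{Kon}. The equality $\delta J=0$ says that $S=u\,\delta v-v\,\delta u$ is unchanged when the first letter of each word is moved to its end. Therefore $\delta v=\partial_u\Phi$ and $\delta u=-\partial_v\Phi$ for $\Phi=\tr S/(d+1)$. As $[D,\delta]=0$, the function $D\Phi$ is constant. It is homogeneous of positive degree, so it vanishes. Now apply (i) and Proposition 1. $\square$

\begin{center}
\begin{tabular}{|c|*{14}{c|}}\hline
$d$&3&4&5&6&7&8&9&10&11&12&13&14&15&16\\ \hline
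$n_d$&1&1&0&2&1&1&2&2&1&3&2&2&3&3\\ \hline
\end{tabular}

\smallskip
Table 1. The number of new trace first integrals of degree $d$.
\end{center}

{\bf Remark.} For $d\le9$ these numbers agree with the integrals $H$, $M_2,M_3,M_4$ and $T_1,\dots,T_4$ of \cite{SW1}. The table in \cite{SW1} shows only two of the three integrals of degree 12. Since $n_5=0$, there is no symmetry of degree 4, contrary to Remark 7 in the arXiv version of \cite{SW2}.

\section{Other cubic curves}

A cyclic word of length at most three in two letters is determined by its commutative image. So every cubic polynomial $\Gamma(x,y)$ defines a unique matrix Hamiltonian $\tr\Gamma(u,v)$.

\medskip
{\bf Theorem 3.} {\it Suppose that the generic curve $\Gamma={\rm const}$ has genus one. For every $m$, the ring of polynomial first integrals of $\tr\Gamma(u,v)$ is freely generated by $m^2-1$ entries of $J$ and $(m^2-m+2)/2$ trace integrals in involution. Every rational first integral is a rational function of these generators.}

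\smallskip
{\it Proof.} If the cubic part of $\Gamma$ has three distinct linear factors, an affine change of variables and a scaling of time lead to (\ref{sys}). Otherwise we may assume that the cubic part is divisible by $x^2$. Then $\Gamma=\beta y^2+\gamma_2(x)y+\gamma_3(x)$ with $\deg\gamma_k\le k$. Here $\beta\ne0$, since the curves are not rational. The substitution $v\mapsto v-\gamma_2(u)/(2\beta)$ preserves $J$ and the bracket, and removes the term linear in $v$. The remaining potential has degree $\nu=3$ or $\nu=4$, because the genus is one. After a shift and scalings we get
$$
u_t=v,\quad v_t=\tfrac12(3u^2+a)\qquad\text{or}\qquad u_t=v,\quad v_t=2u^3+bu+a .
$$
These are the autonomous matrix Painlev\'e I and II systems. We write their known Lax pairs $L_t=[A,L]$ (cf.\ \cite{GR}) using symbols with $W^2=1$ and $TW=-WT$. Put $\Pi=(1+W)/2$. For $\nu=3$ take
$$
L=T^3+uWT-vW+(u^2+a)\Pi T^{-1},\qquad A=\tfrac12T+u\Pi T^{-1},\qquad M=L^2-T^6 .
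$$
For $\nu=4$ take
$$
L=T^3+uWT^2-\tfrac14(2u^2+b+2vW)T+\tfrac14aW,\qquad A=T+uW,
$$
and $M=4(T^4-T^{-2}L^2)$. Since $T^2$ is central, the functions
$$
F_{ij}=(\nu-2)^{-j}\big\langle(T^{-4}L)^jM^{i+j}\big\rangle
$$
are integrals. They are homogeneous for the weights $(T,u,v,a)=(1,2,3,4)$ and $(T,u,v,a,b)=(1,1,2,3,2)$, respectively. These weights of $u,v$ replace the degree in Sections 2 and 3, and again reduce the problem to $a=b=0$. In that case, for $\nu=3$ and $\nu=4$ respectively,
\begin{align*}
M&=JT+v^2-u^3+(uJ+Ju)\Pi T^{-1},\\
M&=2JT+v^2-u^4+(uJ+Ju)W .
\end{align*}
Thus (\ref{lead}) holds with $h_k=p_k^2-q_k^\nu$.

In the second step of Section 2 we now have
$$
D_0=\sum_k\Big(p_k\frac{\partial}{\partial q_k}+\frac\nu2q_k^{\nu-1}\frac{\partial}{\partial p_k}\Big),\qquad
D_1=-\sum_{k<l}\frac{X_{kl}}{(q_k-q_l)^2}.
$$
Identity (\ref{key}) is replaced by
$$
\frac{h_k-h_l}{(q_k-q_l)^2}=-D_0\Big(\frac{p_k+p_l}{q_k-q_l}\Big)+\wp_k-\wp_l ,
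$$
where $\wp_k=q_k/2$ for $\nu=3$ and $\wp_k=q_k^2$ for $\nu=4$. In both cases $\wp_k$ is a non-zero multiple of a translated Weierstrass function. The period lattices are $h_k^{-1/6}\Lambda$ and $h_k^{-1/4}\Lambda$, for fixed lattices $\Lambda$. So Lemma 2 holds with the same proof, and lowest terms of integrals lie in the same field $\mathcal S$. Bound (\ref{S}) and Lemma 3 do not involve the system. The proof of Theorem 1 therefore applies, with the order $r$ bounded because $h$ and $K$ have positive weights.

It remains to prove involutivity. Put $n=m(m+1)/2$ and $\Gamma_s=\Gamma+s(x^3-y^3)$. For all but finitely many $s$, the system defined by $\Gamma_s$ is equivalent to (\ref{sys}). Its conjugation invariant polynomial integrals then commute and include $n$ independent ones.

Let $\mathcal B$ be the algebra of invariant polynomials in $s,u,v$ that commute with $\tr\Gamma_s$. In each degree this condition is a linear system with coefficients in $\C[s]$. So, for $s$ outside a countable set, every invariant polynomial integral is a specialization of an element of $\mathcal B$. Hence $\mathcal B$ is Poisson commutative and, counting $s$, contains $n+1$ independent elements.

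Apply Lemma 1 with weight 1 for $s$ and weight 0 for $u,v$. The lowest coefficients in $s$ yield $n$ independent commuting invariant integrals of $\tr\Gamma$. We have already shown that the ring of its invariant polynomial integrals has transcendence degree $n$. So all of them are algebraic over these $n$ functions, and therefore commute. $\square$

\end{document}
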